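\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
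\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\git}{/\!\!/}

\title{Moduli of constellations and crepant resolutions\\ of reductive quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a reductive group $G$ act on an affine scheme $X$. We show that the
Becker--Terpereau moduli spaces $M_\theta$ of $(G,h)$-constellations are moduli
spaces of representations of finite quivers with relations. This yields a
moduli space of semistable constellations, and shows that $M_\theta\to X\git G$
is projective for generic $\theta$.

We then disprove the expected extension of the Craw--Ishii theorem to infinite
reductive groups. If $X$ is a smooth variety and the general fibre of the
quotient map is an orbit, no small resolution of a singular quotient $X\git G$
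is a component of a space $M_\theta$. This gives counterexamples for every
non-trivial connected reductive group.

\begin{center}\textbf{R\'esum\'e}\end{center}

On identifie les espaces de modules de $(G,h)$-constellations \`a des espaces de
modules de repr\'esentations de carquois finis avec relations. On en d\'eduit
leur projectivit\'e sur $X\git G$ pour une stabilit\'e g\'en\'erique. On montre
ensuite que l'analogue attendu du th\'eor\`eme de Craw--Ishii est faux pour tout
groupe r\'eductif connexe non trivial.
\end{abstract}

\section*{Introduction}

Moduli spaces of equivariant sheaves are a basic source of resolutions of
quotient singularities. For a finite group $G\subset\GL_n$ one uses
\emph{$G$-constellations}, the equivariant coherent sheaves on $\CC^n$ whose
global sections form the regular representation. Each stability parameter
$\theta$ gives a moduli space lying over $\CC^n/G$.

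Craw and Ishii proved in \cite{CI} that, for a finite abelian subgroup of
$\SL_3$, every projective crepant resolution of $\CC^3/G$ is one of these moduli
spaces. Yamagishi \cite{Y} extended this to all finite subgroups of $\SL_3$.

Becker and Terpereau \cite{BT} carried the construction over to an arbitrary
reductive group acting on an affine scheme $X$. The regular representation is
replaced by a multiplicity function $h$, and $\theta$ now has infinitely many
coordinates. Starting from Jansou's invariant Quot scheme \cite{J}, they obtained
a moduli space $M_\theta$ of $\theta$-stable \emph{$(G,h)$-constellations}, which
generalizes the invariant Hilbert scheme of Alexeev and Brion \cite{AB}. When the
trivial representation has multiplicity one, there is a morphism
$$\eta:M_\theta\longrightarrow X\git G .$$
They asked in \cite[\S5]{BT} whether their construction also gives a moduli
space of semistable constellations, whether $\eta$ is projective, and whether it
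produces resolutions of singularities.

Terpereau and Zamora \cite{TZ} showed that the GIT quotient used in \cite{BT}
does not parametrize the $\theta$-semistable constellations. They also stated the
expected analogue of the Craw--Ishii theorem: every crepant resolution of
$X\git G$ should be isomorphic to $M_\theta$ for some $\theta$
\cite[Introduction]{TZ}.

\medskip

In this paper we first identify constellations, in families, with
finite-dimensional modules over an algebra that is finite over $\CC[X]^G$. When
$\theta$ vanishes nowhere on the support of $h$, this gives the missing moduli
space of semistable constellations (Theorem~\ref{thm:moduli}). It also shows that
$\eta$ is projective for every generic $\theta$ (Theorem~\ref{thm:proj}).

We then show that the analogue of the Craw--Ishii theorem is false. The
obstruction does not involve stability. If a resolution $Y\to X\git G$ carries a
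family of constellations supported on the fibres of the quotient map, then the
main component of $Y\times_{X\git G}X$ is equidimensional over $Y$. We deduce two
restrictions (Theorem~\ref{thm:main}):
\begin{itemize}
\item if $X$ is smooth, the exceptional locus of $Y\to X\git G$ has pure
codimension one;
\item $Y$ dominates every GIT quotient $X\git_\chi G$ that maps birationally
onto $X\git G$.
\end{itemize}
The simplest counterexample is the subgroup $\Gm\subset\SL_4$ with weights
$(1,1,-1,-1)$. The quotient is the threefold $xy=zw$, and neither of its crepant
resolutions admits a morphism to any $M_\theta$ compatible with $\eta$. The same
holds for the square determinantal varieties, and for the Springer resolutions of
the symplectic reduction studied by Becker \cite{Be}. Every non-trivial connected
reductive group has a counterexample in which $X$ is smooth and the action is
generically free (\S\ref{ss:examples}).

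\section{Construction of the moduli space of semistable constellations}

\subsection{Notation and definition of the moduli problem}

Schemes are of finite type over $\CC$, and varieties are reduced and irreducible.
Points are closed unless stated otherwise.

Let $G$ be a reductive group, not necessarily connected. We write $\Irr G$ for
the countable set of classes of simple $G$-modules $V_\rho$, and $\rho_0$ for the
trivial one. Let $X=\Spec A$ be an affine $G$-scheme, let $R=A^G$, and let
$\pi:X\to X\git G=\Spec R$ be the quotient map.

We identify $G$-linearized quasi-coherent sheaves on $X$ with $A$-$G$-modules.
Put $P(\rho)=A\otimes V_\rho$. For an $A$-$G$-module $F$, put
$$F_\rho=\Hom^G(V_\rho,F)=\Hom^G_A(P(\rho),F).$$
The functor $F\mapsto F_\rho$ is exact. If $F$ is finitely generated, then
$F_\rho$ is a finite $R$-module. The \emph{Hilbert function} of $F$ is
$\rho\mapsto\dim F_\rho$. We say that $F$ is \emph{generated in}
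$D\subseteq\Irr G$ if it is generated by its isotypic components of type in $D$.

Fix $h:\Irr G\to\NN$. A \emph{constellation} is a finitely generated
$A$-$G$-module with Hilbert function $h$. A \emph{family of constellations} over
a scheme $S$ is a $G$-linearized coherent sheaf $\cF$ on $S\times X$ such that
each $\cO_S$-module $\cF_\rho$ is locally free of rank $h(\rho)$. Such a sheaf is
flat over $S$.

Fix a non-empty finite set $D_-\subsetneq\Supp h$. Let $\Theta$ be the set of
$\theta\in\QQ^{\Irr G}$ that vanish outside $\Supp h$, are negative exactly on
$D_-$, and satisfy $\sum_\rho\theta_\rho h(\rho)=0$. For $0\le h'\le h$ the series
$$\theta(h')=\sum_\rho\theta_\rho h'(\rho)$$
converges absolutely. We write $\theta(F')$ for its value on the Hilbert function
of $F'$.

As in \cite{BT,TZ}, a constellation $F$ is \emph{$\theta$-semistable} if it is
generated in $D_-$ and $\theta(F')\geq0$ for every submodule
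$0\neq F'\subsetneq F$ generated in $D_-$. It is \emph{$\theta$-stable} if
moreover all these inequalities are strict. We call $\theta$ \emph{strict} if it
vanishes nowhere on $\Supp h$, and \emph{generic} if every $\theta$-semistable
constellation is $\theta$-stable.

The next two subsections prove the following.

\begin{thm}\label{thm:moduli}
Let $\theta\in\Theta$ be strict. There are a finite quiver with relations, a
dimension vector and a rational weight $\theta'$ such that families of
$\theta$-(semi)stable constellations are equivalent, compatibly with base change,
to families of $\theta'$-(semi)stable representations.

In particular, the functor of $\theta$-semistable constellations is corepresented
by a scheme $M^{ss}_\theta$ which is projective over an affine scheme. Its points
are the S-equivalence classes, and it contains the moduli space $M_\theta$ of
stable constellations as an open subscheme.
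\end{thm}

\subsection{Finitely many isotypic components determine a constellation}

Put $H=\bigoplus_{\rho\in D_-}P(\rho)^{\oplus h(\rho)}$. Every constellation
generated in $D_-$ is a quotient of $H$.

For a torus, statements like the next lemma underlie the constructions of Haiman
and Sturmfels \cite[\S3]{HS} and of Jansou \cite[\S1.2]{J}, who prove them with
monomial submodules. We use a compactness argument, which applies to any $G$.

\begin{lem}\label{lem:support}
There is a finite set $D^0\supseteq D_-$ with the following property. If
$K\subseteq H$ is a submodule generated in $D^0$ and $\dim(H/K)_\rho=h(\rho)$ for
all $\rho\in D^0$, then $H/K$ has Hilbert function $h$.
\end{lem}

\begin{proof}
Exhaust $\Irr G$ by finite sets $D_-\subseteq D_1\subseteq D_2\subseteq\cdots$.
Suppose that for each $i$ the property fails for $D_i$, and let $K^i$ be a
counterexample. Choose a non-principal ultrafilter $\cU$ on the set of indices,
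and let $\Omega=\prod_\cU\CC$, a field containing $\CC$. Let $K$ be the kernel of
the natural map
$$\Omega\otimes H\longrightarrow\prod\nolimits_\cU H/K^i .$$
It is a $G$-stable $\Omega\otimes A$-submodule.

We claim that $(\Omega\otimes H)/K$ has Hilbert function $h$ over $\Omega$. Its
multiplicity space of type $\rho$ is the image of
\begin{equation}\label{eq:ultra}
\Omega\otimes H_\rho\longrightarrow\prod\nolimits_\cU(H/K^i)_\rho ,
\end{equation}
and the target has dimension $h(\rho)$. Fix finite sets of generators of the
algebra $R$ and of the $R$-module $H_\rho$. Any quotient module of $H_\rho$ of
dimension $h(\rho)$ is spanned by the module generators multiplied by the
monomials of degree less than $h(\rho)$. This finite set does not depend on $i$.
So \eqref{eq:ultra} is surjective, which proves the claim.

Since $\Omega\otimes A$ is noetherian, $K$ is generated by a $G$-submodule $W$ of
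finite dimension over $\CC$. Choose a finitely generated subalgebra
$B\subset\Omega$ with $W\subset B\otimes H$, and put
$$C=(B\otimes H)/(B\otimes A)W .$$
By generic freeness, after inverting a non-zero element of $B$ we may assume that
$C$ is a free $B$-module. Each $C_\rho$ is then projective over the domain $B$,
hence free at every prime. Its generic rank is $h(\rho)$ by the claim. So every
fibre of $C$ over $\Spec B$ has Hilbert function $h$.

As $B$ is finitely presented, the inclusion $B\subset\Omega$ is represented by
homomorphisms $b_i:B\to\CC$, defined for $\cU$-almost all $i$. As $W$ is
finite-dimensional and contained in $K$, we have
$(b_i\otimes1)(W)\subseteq K^i$ for almost all $i$. Fix such an $i$, and let
$K'\subseteq K^i$ be the submodule generated by $(b_i\otimes1)(W)$. Then $H/K'$
is a fibre of $C$, so it has Hilbert function $h$. Hence $K'_\rho=K^i_\rho$ for
$\rho\in D_i$. Since $K^i$ is generated in $D_i$, we get $K'=K^i$, a
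contradiction.
\end{proof}

For a finite set $D\supseteq D_-$, put
$$P(D)=\bigoplus_{\rho\in D}P(\rho),\qquad \Lambda_D=\End_A^G(P(D)),\qquad
F_D=\Hom_A^G(P(D),F)=\bigoplus_{\rho\in D}F_\rho .$$
Then $\Lambda_D$ is an $R$-algebra, finite as an $R$-module. It is therefore a
quotient of the path algebra of a finite quiver with vertex set $D$. The functor
$F\mapsto F_D$, with values in right $\Lambda_D$-modules, has the left adjoint
$$T_D(N)=N\otimes_{\Lambda_D}P(D),\qquad\text{and}\qquad T_D(N)_D=N .$$
Adjoint pairs of this kind were used by \'Alvarez-C\'onsul and King \cite{AK} to
construct moduli of sheaves on projective schemes.

Let $\Rep_D$ be the affine scheme of $\Lambda_D$-module structures on
$\bigoplus_{\rho\in D}\CC^{h(\rho)}$ in which the vertex idempotents act as the
projections. Let $U_D\subseteq\Rep_D$ be the open subscheme of modules generated
in $D_-$, that is, by their components at the vertices of $D_-$.

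\begin{prop}\label{prop:equiv}
For every sufficiently large finite set $D$ and every scheme $S$, the functor
$\cF\mapsto\cF_D$ is an equivalence between
\begin{enumerate}[(1)]
\item families over $S$ of constellations generated in $D_-$, and
\item families over $S$ of $\Lambda_D$-modules of dimension vector $h|_D$
generated in $D_-$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $D^0$ as in Lemma~\ref{lem:support} and write $T=T_{D^0}$. A point $N$ of
$U_{D^0}$ is a quotient $H_{D^0}/L$. We have $T(H_{D^0})=H$, so $T(N)=H/K$ where
$K$ is the image of $T(L)$. The submodule $K$ is generated in $D^0$, and
$(H/K)_{D^0}=N$. By the lemma, $T(N)$ is a constellation.

Let $\cN^{u}$ be the universal module on $U_{D^0}$. The sheaf $T(\cN^u)$ is
coherent on $U_{D^0}\times X$, and its formation commutes with base change. Each
$T(\cN^u)_\rho$ is a quotient of $\cN^u\otimes_RP(D^0)_\rho$, so it is coherent
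on $U_{D^0}$. We have just seen that all its fibres have dimension $h(\rho)$. Its
Fitting ideal of index $h(\rho)-1$ therefore defines a closed subscheme $Z_\rho$
such that a morphism to $U_{D^0}$ factors through $Z_\rho$ if and only if the
pull-back of $T(\cN^u)_\rho$ is locally free of rank $h(\rho)$. Since $U_{D^0}$
is noetherian, every large enough $D\supseteq D^0$ satisfies
\begin{equation}\label{eq:fitting}
\bigcap_{\rho\in D}Z_\rho=\bigcap_{\rho\in\Irr G}Z_\rho .
\end{equation}

Fix such a $D$, and let $\cN$ be a family as in (2). Its part $\cN^0$ at the
vertices of $D^0$ is a family of $\Lambda_{D^0}$-modules generated in $D_-$. Put
$\cF=T(\cN^0)$. The natural map
$$\cF_D=\cN^0\otimes_{\Lambda_{D^0}}\Hom_A^G(P(D),P(D^0))\longrightarrow\cN$$
is surjective, because $\cN$ is generated in $D_-$. For $\rho\in D$, the sheaf
$\cF_\rho$ is locally generated by $h(\rho)$ sections and $\cN_\rho$ is locally
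free of rank $h(\rho)$. So the map is an isomorphism. Thus the local classifying
morphisms of $\cN^0$ factor through the left side of \eqref{eq:fitting}, and
$\cF$ is a family of constellations.

Conversely, let $\cG$ be a family as in (1), and apply this to $\cN=\cG_D$. The
evaluation map $T(\cG_{D^0})\to\cG$ is a surjection between families with the
same Hilbert function, hence an isomorphism. So $\cN\mapsto T(\cN^0)$ is a
quasi-inverse of $\cF\mapsto\cF_D$.
\end{proof}

\subsection{Stability, and proof of Theorem~\ref{thm:moduli}}

Let $\mathcal E$ be the set consisting of $h$ and of the Hilbert functions of all
submodules $F'\subseteq F$, where $F$ is a constellation and both $F$ and $F'$
are generated in $D_-$. The next lemma is \cite[Proposition 1.9]{BT}; we include
a short proof.

\begin{lem}\label{lem:finite}
The set $\mathcal E$ is finite.
\end{lem}

\begin{proof}
Each $F'$ is the image of a morphism $H\to F$. By Proposition~\ref{prop:equiv},
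the pairs formed by $F$ and such a morphism are parametrized by a vector bundle
$S$ over $U_D$. The cokernel of the universal morphism is coherent on
$S\times X$. By generic freeness and noetherian induction on $S$, its fibres have
finitely many Hilbert functions.
\end{proof}

Truncating $\theta$ to a finite set need not preserve an equality
$\theta(h')=0$. The following lemma corrects the truncation so that it does.

\begin{lem}\label{lem:trunc}
Let $\theta\in\Theta$. For every sufficiently large finite set $D$ there is
$\theta'\in\QQ^D$ such that $\theta'_\rho$ and $\theta_\rho$ have the same sign
($-$, $0$ or $+$) for all $\rho\in D$, and $\theta'(h'|_D)$ and $\theta(h')$ have
the same sign for all $h'\in\mathcal E$.
\end{lem}

\begin{proof}
Let $W$ be the real vector space spanned by the restrictions to $\Supp\theta$ of
the elements of $\mathcal E$. It is finite-dimensional, so it embeds by
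restriction in $\RR^{J}$ for some finite set $J\subseteq\Supp\theta$. Fix a
linear retraction $s:\RR^J\to W$.

For $D\supseteq J$, consider the linear form
$\varepsilon_D(w)=\sum_{\rho\notin D}\theta_\rho w(\rho)$ on $W$, and let
$\delta_D\in\RR^J$ be the vector of coefficients of $\varepsilon_D\circ s$. The
vector $\theta|_D+\delta_D\in\RR^D$ takes the same values as $\theta$ on
$\mathcal E$. As $D$ grows, $\delta_D$ tends to $0$. So for large $D$ this vector
has all the required signs.

The sign conditions form a finite system of linear equations and strict
inequalities with integer coefficients. The system has a real solution, hence a
rational one.
\end{proof}

Now let $\theta$ be strict. Choose $D$ containing $\rho_0$ and large enough for
Proposition~\ref{prop:equiv} and Lemma~\ref{lem:trunc}. Recall from \cite{K} that
a $\Lambda_D$-module $N$ with $\theta'(N)=0$ is $\theta'$-semistable
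(resp.\ stable) if $\theta'(N')\geq0$ (resp.\ $>0$) for all its non-zero proper
submodules $N'$.

\begin{lem}\label{lem:stab}
The $\theta'$-(semi)stable $\Lambda_D$-modules of dimension vector $h|_D$ are
exactly the modules $F_D$, where $F$ is a $\theta$-(semi)stable constellation.
\end{lem}

\begin{proof}
Let $F$ be $\theta$-semistable, and let $N'\subseteq F_D$ be a submodule. Let
$F'\subseteq F$ be generated by the components of $N'$ in $D_-$. Then
$F'_D\subseteq N'$, and the two agree on $D_-$. Since $\theta$ is strict,
\begin{equation}\label{eq:ineq}
\theta'(N')\geq\theta'(F'_D)\geq0 ,
\end{equation}
and the first inequality is an equality only if $N'=F'_D$. So $F_D$ is
semistable. If $\theta'(N')=0$, then $N'=F'_D$ and $\theta(F')=0$. So $F_D$ is
stable whenever $F$ is.

Conversely, let $N$ be $\theta'$-semistable, and let $N'$ be generated by its
components in $D_-$. If $N'\neq N$, then $\theta'(N')=-\theta'(N/N')<0$, which is
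impossible. So $N=F_D$ for a constellation $F$ generated in $D_-$. If
$0\neq F'\subsetneq F$ is generated in $D_-$, then $0\neq F'_D\subsetneq N$, and
$\theta(F')$ has the sign of $\theta'(F'_D)$. The lemma follows.
\end{proof}

Together with Proposition~\ref{prop:equiv}, this proves the first assertion of
Theorem~\ref{thm:moduli}.

The scheme $\Rep_D$ is closed in the representation space of a finite quiver, and
is stable under $\Gamma=\prod_{\rho\in D}\GL_{h(\rho)}$. By King's construction
\cite{K}, the GIT quotient
$$M^{ss}_\theta=\Rep_D\git_{\theta'}\Gamma$$
corepresents the functor of semistable modules and is projective over
$\Rep_D\git\Gamma$. Its points are the S-equivalence classes of modules, and the
stable modules form an open subscheme.

By the equality case of \eqref{eq:ineq}, the submodules of $F_D$ with
$\theta'=0$ correspond to the submodules of $F$ generated in $D_-$ with
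$\theta=0$. So Jordan--H\"older filtrations correspond, and
$(\operatorname{gr}F)_D=\operatorname{gr}(F_D)$. As $\operatorname{gr}F$ is a
constellation generated in $D_-$, Proposition~\ref{prop:equiv} shows that the two
notions of S-equivalence agree. This completes the proof of
Theorem~\ref{thm:moduli}.

\subsection{Projectivity over the quotient}

From now on, whenever we speak of $M_\theta$, we assume that $h(\rho_0)=1$. The
algebra $R$ then acts on the line $F_{\rho_0}$ through a point $\eta(F)$ of
$X\git G$. The same holds in families, and this defines the morphism $\eta$ of
\cite{BT}.

\begin{thm}\label{thm:proj}
Let $\theta\in\Theta$, not necessarily strict.
\begin{enumerate}[(1)]
\item The space $M_\theta$ carries a universal family, and every $\theta$-stable
constellation $F$ is annihilated by the maximal ideal of $\eta(F)$.
\item If $\theta$ is generic, then $\eta:M_\theta\to X\git G$ is projective.
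\item The non-generic parameters lie in finitely many hyperplanes, none of which
contains $\Theta$. Only finitely many spaces $M_\theta$ occur as $\theta$ ranges
over $\Theta$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose first that $\theta$ is strict. The endomorphisms of a stable module are
scalars. So the subgroup $\prod_{\rho\neq\rho_0}\GL_{h(\rho)}$ of $\Gamma$ acts
freely on the stable locus, with quotient $M_\theta$, and the universal family
descends. Also, multiplication by $r\in R$ is an endomorphism, so it is the
scalar $r(\eta(F))$. This proves (1).

The morphism $\eta$ is defined on all of $\Rep_D$. Let $Z\subseteq\Rep_D$ be the
closure of the stable locus, with its reduced structure. By density, each
$r\in R$ acts on the universal module over $Z$ as the function $\eta^*r$. By the
theorem of Le Bruyn and Procesi \cite{LP}, the algebra $\CC[Z]^\Gamma$ is
generated by the traces of elements $\lambda\in\Lambda_D$.

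Each $\lambda$ is a root of a monic polynomial $\phi\in R[t]$, so its eigenvalues
on a module $N\in Z$ are roots of $\phi$ evaluated at $\eta(N)$. Let $m=\dim N$,
and let $t_1,\dots,t_e$ denote the formal roots of $\phi$. The polynomial
$$\prod_{1\le i_1,\dots,i_m\le e}(t-t_{i_1}-\dots-t_{i_m})$$
is monic with coefficients in $R$, and it vanishes on
$\operatorname{tr}\lambda$ at every point of $Z$. Hence $\CC[Z]^\Gamma$ is finite
over $R$, and $Z\git_{\theta'}\Gamma$ is projective over $X\git G$.

If $\theta$ is generic, then $Z\git_{\theta'}\Gamma=(M_\theta)_{\rm red}$. So
$\eta$ is proper. As $M_\theta$ is quasi-projective, (2) follows.

Now let $\theta$ be arbitrary. Choose a strict $\theta^1\in\Theta$ and put
$\tilde\theta=\theta+\varepsilon\theta^1$, with $\varepsilon>0$ rational. This
parameter is strict. By Lemma~\ref{lem:finite}, for small $\varepsilon$ we have
$$\theta\text{-stable}\ \Rightarrow\ \tilde\theta\text{-stable}\ \Rightarrow\
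\tilde\theta\text{-semistable}\ \Rightarrow\ \theta\text{-semistable}.$$
With $\theta'$ as in Lemma~\ref{lem:trunc}, a constellation $F$ generated in
$D_-$ fails to be $\theta$-stable exactly when $F_D$ has a submodule $N'$ with
$\theta'(N')\leq0$ and $0\neq N'_{D_-}\neq F_{D_-}$. This is a closed condition,
since Grassmannians are proper. So $M_\theta$ is open in $M_{\tilde\theta}$. If
$\theta$ is generic, then so is $\tilde\theta$ and the two spaces coincide. This
gives (1) and (2) in general.

Finally, (semi)stability depends only on the signs of $\theta$ on the finite set
$\mathcal E$, and a non-generic $\theta$ vanishes on some
$h'\in\mathcal E\setminus\{0,h\}$. Since $h(\rho_0)=1$, such an $h'$ is not
proportional to $h$. Changing two coordinates of a strict parameter slightly, we
find an element of $\Theta$ that does not vanish on $h'$. This proves (3).
\end{proof}

\section{Study of the resolutions that carry constellations}

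In this section $X$ is an affine $G$-variety, and $d=\dim X-\dim X\git G$. A
\emph{modification} is a proper birational morphism of varieties
$f:Y\to X\git G$. Its \emph{exceptional locus} $\Exc f$ is the closed set of
points that are not isolated in their fibre.

Let $U\subseteq X\git G$ be a dense open set over which $f$ is an isomorphism.
Let $X_Y\subseteq Y\times X$ be the closure of
$f^{-1}(U)\times_U\pi^{-1}(U)$. It is a $G$-variety independent of $U$, with
projections
$$Y\xleftarrow{\ p\ }X_Y\xrightarrow{\ q\ }X .$$
We have $f\circ p=\pi\circ q$, and $q$ is proper and birational.

\begin{defi}
The modification $f$ \emph{carries constellations} if, for some Hilbert function,
there is a family of constellations $\cF$ over $Y$ such that
$\Supp\cF_y=\pi^{-1}(f(y))$ for general $y\in Y$. It \emph{lifts to $M_\theta$}
if there is a morphism $j:Y\to M_\theta$ with $\eta\circ j=f$.
\end{defi}

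In particular, $f$ lifts to $M_\theta$ whenever $Y$ is isomorphic over $X\git G$
to $M_\theta$, to one of its irreducible components, or to the normalization of a
component.

Our main result is the following.

\begin{thm}\label{thm:main}
Let $f:Y\to X\git G$ be a modification that carries constellations.
\begin{enumerate}[(1)]
\item Every fibre of $p:X_Y\to Y$ is non-empty and of pure dimension $d$.
\item If $X$ is normal and $\QQ$-factorial, then every irreducible component of
$\Exc f$ has codimension one in $Y$.
\item If $Y$ is normal, then $f$ factors through $X\git_\chi G$ for every
character $\chi$ of $G$ such that $X\git_\chi G\to X\git G$ is birational.
\end{enumerate}
\end{thm}

For the main component of the invariant Hilbert scheme, (1) reflects the fact
that this component flattens $\pi$ (see \cite{Br}). For the toric Hilbert scheme,
(3) is given by the toric Chow morphism of \cite[\S5]{HS} and \cite{CP}. The
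theorem shows that no change of stability condition avoids these constraints.

\subsection{The supports form an equidimensional family}

Let $\cF$ be a family as in the definition. It is flat over $Y$, so its
associated points lie over the generic point of $Y$. Hence every irreducible
component of $\Supp\cF$ dominates $Y$. Over a dense open subset of $Y$, the
closed sets $\Supp\cF$ and $X_Y$ coincide. Therefore
$$\Supp\cF=X_Y .$$
Since $\cF$ is coherent on $Y\times X$, Nakayama's lemma gives
$p^{-1}(y)=\Supp\cF_y$ for every $y$. All the $\cF_y$ have the same non-zero
Hilbert function, so this set is non-empty.

Let $z=(y,x)$ be a point of $X_Y$. The dimension formula for flat modules
\cite[6.1.2]{EGA} gives
$$\dim X=\dim_z\Supp\cF=\dim Y+\dim_x\Supp\cF_y .$$
This proves (1).

Coherence on $X$ is essential here. A GIT quotient by a free action parametrizes
orbits in the semistable locus, but the algebra of functions on such an orbit is
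a finite $A$-module only if the orbit is closed in $X$.

\subsection{Case of a $\QQ$-factorial variety}

We prove (2) by applying the argument of van der Waerden's purity theorem (see
\cite[1.40]{De}) to $q$, and then using (1) to descend to $Y$.

Let $y\in\Exc f$, and let $x$ be a point of the unique closed orbit in
$\pi^{-1}(f(y))$. For each $y'\in f^{-1}(f(y))$, the fibre $p^{-1}(y')$ is a
non-empty closed $G$-stable subset of $\pi^{-1}(f(y))$, so it contains $x$. Thus
$$q^{-1}(x)=f^{-1}(f(y))\times\{x\}.$$
In particular $z=(y,x)$ lies in $X_Y$ and is not isolated in its fibre under $q$.

Hence there is an element $t\in\cO_{X_Y,z}$ that is not in $\cO_{X,x}$. Near $x$,
write its divisor on $X$ as $D'-D''$, where $D'$ and $D''$ are effective and have
no common component. Since $X$ is normal, $D''$ passes through $x$. Since $X$ is
$\QQ$-factorial, there are $m\geq1$ and $u,v\in\cO_{X,x}$ such that
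$$t^m=u/v,\qquad \operatorname{div}u=mD',\qquad\operatorname{div}v=mD''.$$
The function $v$ vanishes at $z$. Let $E$ be a prime divisor of $X_Y$ through $z$
on which $v$ vanishes. Then $u=t^mv$ also vanishes on $E$. So $q$ maps a
neighbourhood of $z$ in $E$ into $D'\cap D''$, and
$$\dim q(E)\leq\dim X-2<\dim E .$$

It follows that no point of $E$ is isolated in its fibre under $q$. As $p$ embeds
each fibre of $q$ in a fibre of $f$, we get $p(E)\subseteq\Exc f$. By (1),
$$\dim\overline{p(E)}\geq\dim E-d=\dim Y-1 .$$
So every point $y$ of $\Exc f$ lies on a prime divisor contained in $\Exc f$.
This proves (2).

\subsection{Comparison with the GIT quotients}

We prove (3). Let $X^{ss}$ be the $\chi$-semistable locus. The map
$Y\times X^{ss}\to Y\times(X\git_\chi G)$ is a good quotient. So it restricts to
a surjection
$$r:X_Y\cap(Y\times X^{ss})\longrightarrow W$$
onto a closed subvariety $W$ of $Y\times_{X\git G}(X\git_\chi G)$. The projection
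$W\to Y$ is proper and birational. In particular $\dim W=\dim Y$, so every fibre
of $r$ has dimension at least $d$.

If the fibre of $W\to Y$ at some point $y$ had positive dimension, its preimage
under $r$ would have dimension at least $d+1$. That preimage lies in $p^{-1}(y)$,
contradicting (1). So $W\to Y$ is finite and birational, and it is an isomorphism
because $Y$ is normal. The composite $Y\cong W\to X\git_\chi G$ is the required
morphism. This completes the proof of Theorem~\ref{thm:main}.

\subsection{Crepant resolutions that are not moduli spaces}\label{ss:examples}

\begin{cor}\label{cor:no}
Suppose that the general fibre of $\pi$ is a single orbit. Let $h$ be any Hilbert
function with $h(\rho_0)=1$, and let $D_-$ and $\theta$ be arbitrary.
\begin{enumerate}[(1)]
\item A modification that lifts to $M_\theta$ carries constellations.
\item Suppose that $X$ is normal and $\QQ$-factorial and that $X\git G$ is
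singular. Then no small resolution of $X\git G$ lifts to $M_\theta$. If
$X\git G$ has terminal singularities, no crepant resolution lifts to $M_\theta$.
\item Suppose that two quotients $X\git_\chi G$ are crepant resolutions that are
not isomorphic over $X\git G$. Then no crepant resolution lifts to $M_\theta$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Pull back the universal family to $Y$. By Theorem~\ref{thm:proj}(1), the
support of $\cF_y$ is a non-empty $G$-stable subset of $\pi^{-1}(f(y))$. For
general $y$ it is therefore the whole fibre.

(2) The exceptional locus of a small resolution of the singular normal variety
$X\git G$ is non-empty and has codimension at least two. This is excluded by
Theorem~\ref{thm:main}(2). A crepant resolution of a terminal variety is small.

(3) Suppose that a crepant resolution $Y$ lifts. By Theorem~\ref{thm:main}(3) it
maps to both quotients. A proper birational morphism of smooth varieties with
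trivial ramification divisor is an isomorphism. So both quotients are isomorphic
to $Y$ over $X\git G$, a contradiction.
\end{proof}

\begin{ex}\label{ex:det}
Let $m>n\geq1$, and let $G=\GL_n$ act on
$X=\Hom(\CC^m,\CC^n)\times\Hom(\CC^n,\CC^m)$. This is a linear action of
determinant one. The map $\pi(a,b)=ba$ identifies $X\git G$ with the variety of
$m\times m$ matrices of rank at most $n$, which is singular and Gorenstein. The
fibre over a matrix of rank $n$ is a single free orbit. The variety
$$\{(W,u)\in\operatorname{Gr}(n,m)\times\End(\CC^m)\ :\
\operatorname{im}u\subseteq W\}$$
is a projective resolution whose exceptional locus has codimension
$m-n+1\geq2$. So this resolution is crepant, and $X\git G$ is terminal. By
Corollary~\ref{cor:no}(2), no crepant resolution lifts to any $M_\theta$.

For $n=1$ and $m=2$, this is the action of $\Gm$ on $\CC^4$ with weights
$(1,1,-1,-1)$.
\end{ex}

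\begin{ex}
Let $G$ be any non-trivial connected reductive group. Choose a subgroup
$\Gm\subseteq G$ and put $X=G\times^{\Gm}\CC^4$, with the weights above. Then $X$
is a smooth affine variety, the general fibre of $\pi$ is a free orbit, and
$X\git G$ is the threefold $xy=zw$. Again there are projective crepant
resolutions, and none lifts to any $M_\theta$.
\end{ex}

\begin{ex}
Let $Z$ be an affine Gorenstein toric variety without torus factor. Suppose that
it has two projective toric crepant resolutions that are not isomorphic over $Z$.
Their fans have the same rays. So they are GIT quotients of the same Cox space
$X=\CC^N$ by the same torus $G$, and $X\git G=Z$. The product of the coordinates
is invariant, so the general fibre of $\pi$ is an orbit. By
Corollary~\ref{cor:no}(3), no crepant resolution lifts to any $M_\theta$.

This applies to $Z=\CC^3/(\ZZ/2)^2$, with $(\ZZ/2)^2\subset\SL_3$. Its crepant
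resolutions are moduli spaces of constellations for the finite group, by
\cite{CI}, but not for the torus.
\end{ex}

\begin{ex}
Let $V$ be a symplectic space of dimension $2k\geq2$, and let $E$ be a
non-degenerate quadratic space of dimension $4k+2$. Let $G=\operatorname{Sp}(V)$
act on
$$X=\{u\in\Hom(V,E)\ :\ \operatorname{im}u\text{ is isotropic}\},$$
the reduced zero fibre of the moment map. It is irreducible, because the variety
of isotropic $2k$-planes in $E$ is irreducible. If $\omega\in\Lambda^2V$ is the
invariant bivector, the quotient map is
$\pi(u)=(\Lambda^2u)(\omega)\in\Lambda^2E=\mathfrak{so}(E)$. The fibre over a
bivector of rank $2k$ is a free orbit, so $d=k(2k+1)$.

Choose one of the two families of maximal isotropic subspaces $W\subset E$. The
corresponding Springer resolution of $X\git G$ is
$Y=\{(W,\beta):\beta\in\Lambda^2W\}$, and
$$X_Y\cong\{(W,u)\ :\ \operatorname{im}u\subseteq W\}.$$
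The fibre of $p$ at $(W,0)$ consists of the maps $u$ whose transpose
$W^*\to V^*$ has isotropic image. Those with Lagrangian image form a set of
dimension
$$k(2k+1)+\tfrac12k(k+1)>d .$$
By Corollary~\ref{cor:no}(1) and Theorem~\ref{thm:main}(1), neither Springer
resolution lifts to any $M_\theta$. The case $k=1$ is the action of $\SL_2$ whose
invariant Hilbert scheme was studied in \cite{Be}.
\end{ex}

\subsection{A converse, and determination of the main component for $\Gm$}

For tori, equidimensionality is the only obstruction to carrying constellations
on a smooth modification. The family used below is essentially that of Altmann
and Hausen \cite{AH}. We do not claim that it is stable for some $\theta$.

\begin{prop}
Suppose that $X$ is normal and that the general fibre of $\pi$ is an orbit. Let
$f:Y\to X\git G$ be a modification with $Y$ smooth. Suppose that $G$ is
diagonalizable or that $\dim Y=2$. Then $f$ carries constellations if and only if
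all fibres of $p$ have dimension at most $d$.
\end{prop}

\begin{proof}
The condition is necessary by Theorem~\ref{thm:main}. Assume that it holds. Let
$\nu:X'\to X_Y$ be the normalization, and view $\cF=\nu_*\cO_{X'}$ as a coherent
sheaf on $Y\times X$. It is finitely generated over $\cO_Y\otimes_RA$, so each
$\cF_\rho$ is a coherent torsion-free sheaf on $Y$.

A closed subset of codimension at least two in $Y$ has a preimage of codimension
at least two in the normal variety $X'$. Hence each $\cF_\rho$ is reflexive. On a
smooth surface, reflexive sheaves are locally free. If $G$ is diagonalizable,
then $\cF_\rho$ has rank at most one because the general fibre is an orbit, so it
is locally free in any dimension. Thus $\cF$ is a family of constellations with
support $X_Y$.
\end{proof}

We finish by determining what replaces the crepant resolutions in the basic
example. Let $G=\Gm$, so that $A=\bigoplus_{n\in\ZZ}A_n$. Suppose that $A$ is
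generated over $R$ by $A_1$ and $A_{-1}$, both non-zero, and put
$I=A_1A_{-1}\subseteq R$. Let $h$ be the constant function $1$. For a strict
$\theta$, put
$$\tau_n=\sum_{m>n}\theta_m=-\sum_{m\leq n}\theta_m .$$
This is positive for $n\gg0$ and negative for $n\ll0$.

\begin{prop}
Let $\theta$ be strict, with $\tau_n\neq0$ for all $n$. Exactly one irreducible
component of $M_\theta$ dominates $X\git G$. With its reduced structure, it is
the blow-up $Y$ of the ideal $I$.
\end{prop}

\begin{proof}
Consider the rank one subsheaves $L^{\pm}=A_{\pm1}\cO_Y$ of the constant sheaf
$\CC(X)$. Their product $I\cO_Y$ is invertible, so both are invertible. Define
invertible subsheaves $\cF_n$ of $\CC(X)$ by $\cF_0=\cO_Y$ and
$$\cF_{n+1}=L^+\cF_n\quad\text{if }\tau_n>0,\qquad\qquad
\cF_n=L^-\cF_{n+1}\quad\text{if }\tau_n<0 .$$
Since $L^+L^-\subseteq\cO_Y$, the sum $\cF=\bigoplus_n\cF_n$ is a graded
$\cO_Y\otimes A$-module. By the signs of $\tau_n$ for large $|n|$, it is finitely
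generated. So it is a family of constellations.

Let $F'$ be a submodule of a fibre of $\cF$, and let
$e_n=\dim F'_n\in\{0,1\}$. Summation by parts gives
$$\theta(F')=\sum_n\tau_n(e_{n+1}-e_n).$$
By construction $e_{n+1}\geq e_n$ when $\tau_n>0$, and $e_{n+1}\leq e_n$ when
$\tau_n<0$. So $\theta(F')>0$ unless $(e_n)$ is constant. The submodule generated
by the degrees in $D_-$ is non-zero and has $\theta\leq0$, so it is the whole
fibre. Thus all fibres are $\theta$-stable, and we obtain a morphism
$j:Y\to M_\theta$ over $X\git G$.

Away from the zeros of $I$, the algebra $A$ locally has a unit of degree one.
There a graded module is determined by its part of degree zero, so $\eta$ is
bijective over this open set. Hence exactly one component $Z$ of $M_\theta$
dominates $X\git G$. Give it the reduced structure. Then $j$ maps $Y$ to $Z$, and
$Z\to X\git G$ is birational.

Let $\cG$ be the universal family on $Z$. By Theorem~\ref{thm:proj}(1), $R$ acts
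on it through $\eta$. As $\cG$ is generated in $D_-$, for $n\gg0$ multiplication
gives surjections
$$\eta^*A_1\longrightarrow\cG_{n+1}\otimes\cG_n^{-1},\qquad
\eta^*A_{-1}\longrightarrow\cG_{-n-1}\otimes\cG_{-n}^{-1}.$$
The sources have rank one, so they are invertible modulo torsion. Hence $I\cO_Z$
is invertible, and there is a morphism $Z\to Y$ over $X\git G$. It is inverse to
$j$ on dense open subsets, and therefore everywhere.
\end{proof}

For the weights $(1,1,-1,-1)$, the ideal $I$ is that of the vertex of $xy=zw$. So
all these stability parameters give the same resolution, the blow-up of the
vertex. Its exceptional divisor $\mathbb P^1\times\mathbb P^1$ has discrepancy
one.

\end{document}
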